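\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the blocker theorem\\ for non-crossing spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller, Perles, Rivera-Campo and Urrutia-Galicia proved that the smallest
edge sets meeting every non-crossing spanning tree of a complete geometric
graph are the stars and the combs. We give a short, self-contained proof
based on a single description of these sets: they are the spanning trees in
which every path is convex. Necessity follows from one cut by a line, and
sufficiency from the pigeonhole principle. The same argument gives all three
refinements of the theorem obtained by those authors.
\end{abstract}

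\section{Introduction}

Let $P$ be a set of $n\ge3$ points in the plane, no three collinear. (The
case $n=2$ is trivial.) Graphs have straight edges and, unless stated
otherwise, vertex set $P$. A graph is \emph{plane} if no two of its edges
cross. One graph \emph{meets} another if they share an edge, and
\emph{avoids} it otherwise. A \emph{blocker} is a graph with the fewest
possible edges that meets every plane spanning tree.

A \emph{hull edge} is a side of the polygon $\conv P$. A \emph{star}
consists of all edges at one vertex. A \emph{comb} is a spanning tree $B$
such that
\begin{itemize}
\item[(C1)] the hull edges belonging to $B$ form a path, called the
\emph{spine};
\item[(C2)] each vertex off the spine is a leaf attached to an interior
vertex of the spine;
\item[(C3)] no line spanned by an edge of $B$ crosses another edge of $B$.
\end{itemize}
By (C3), a comb is plane.

\begin{theorem}[Keller, Perles, Rivera-Campo, Urrutia-Galicia \cite{KPRU}]
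\label{thm:main}
The blockers are exactly the stars and the combs.
\end{theorem}

\paragraph{Previous work.}
The paper \cite{KPRU} also proves three refinements. Stars and combs meet
every plane graph without isolated vertices. The characterization is
unchanged if one only has to meet the plane spanning trees of diameter at
most $4$. For points in convex position, diameter at most $3$ is enough.

The proof of necessity in \cite{KPRU} starts from a theorem of Perles, whose
proof shows that a blocker is a tree. Two further tree constructions and an
analysis of extremal angles show that the tree is a caterpillar whose
terminal edges are hull edges. A vertex-deletion lemma then puts the whole
spine on the hull. The converse uses a reduction to a minimal chord, an
auxiliary map on the spine and a convex polygon. The convex case needs a
further argument.

There is also a route through the theorem of K\'arolyi, Pach and T\'oth
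\cite{KPT} that every geometric graph or its complement contains a plane
spanning tree. It reduces Theorem~\ref{thm:main} to classifying the plane
spanning trees that meet all others. That classification is due to Hernando
\cite{H} in convex position, and to Urrutia-Galicia in general (as quoted in
\cite[Theorem~2]{MR}). I know of no later simplification. None of these
results is used below.

\paragraph{What is new.}
The contribution of this note is the proof, together with the
characterization on which it rests. Call a spanning tree $B$
\emph{path-convex} if
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{whenever distinct vertices $a,b,c,d$ lie in this order on a path of $B$,}\\
\text{the segments $ac$ and $bd$ cross.}
\end{gathered}
\end{equation}
The four vertices need not be consecutive on the path.

\begin{theorem}\label{thm:all}
For a graph $B$ with at most $n-1$ edges, the following are equivalent.
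\begin{itemize}
\item[\rm(1)] $B$ is a star or a comb.
\item[\rm(2)] $B$ is a path-convex spanning tree.
\item[\rm(3)] $B$ meets every plane graph without isolated vertices.
\item[\rm(4)] $B$ meets every plane spanning tree.
\item[\rm(5)] $B$ meets every plane spanning tree of diameter at most $4$.
\end{itemize}
If $P$ is in convex position, the bound $4$ in {\rm(5)} may be replaced
by $3$.
\end{theorem}

Stars and combs have exactly $n-1$ edges. So (1)$\Leftrightarrow$(4) shows
that blockers have $n-1$ edges, and it gives Theorem~\ref{thm:main}. The
three refinements follow in the same way; note that in convex position every
star is a comb.

The implications (3)$\Rightarrow$(4)$\Rightarrow$(5) are trivial.
Section~\ref{sec:block} proves (5)$\Rightarrow$(2)$\Rightarrow$(3). It uses
one tree construction and no induction or minimal counterexample, and it
never mentions leaves, spines or caterpillars. Section~\ref{sec:shape}
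proves (1)$\Leftrightarrow$(2) directly from the definitions, and
Section~\ref{sec:convex} treats convex position.

We use one elementary fact. For distinct $a,b,c,d\in P$, the segments $ac$
and $bd$ cross if and only if the line of each separates the ends of the
other. This happens exactly when $abcd$, in this order, is a convex
quadrilateral.

\section{Blocking is equivalent to path-convexity}\label{sec:block}

Write $B[S]$ for the subgraph of $B$ induced on $S\subseteq P$. The
following lemma is a version of the standard ``shooting star'' construction;
see \cite[Section~1]{AGPVW}.

\begin{lemma}\label{lem:fan}
Suppose that $B[S]$ is disconnected and that $a$ is a vertex of $\conv S$.
Then there is a plane tree with vertex set $S$ that avoids $B$ and in which
every vertex is within distance $2$ of $a$.
\end{lemma}

\begin{proof}
Colour the component of $a$ in $B[S]$ red and the rest of $S$ blue. Seen
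from $a$, the points of $S\setminus\{a\}$ span an angle less than $\pi$.
List them in angular order, and cut the list into consecutive blocks with
exactly one blue point each. Join each blue point to $a$ and to the other
points of its block.

Every edge of this tree joins red to blue, so the tree avoids $B$. Edges
from the same block share an endpoint. Edges from different blocks lie in
convex cones that have only their apex $a$ in common. So the tree is plane.
\end{proof}

\begin{proof}[Proof of {\rm(5)$\Rightarrow$(2)}]
Lemma~\ref{lem:fan} with $S=P$ shows that $B$ is connected. As $B$ has at
most $n-1$ edges, it is a spanning tree.

Suppose that $a,b,c,d$ violate \eqref{star}. Then one of the lines $ac$,
$bd$ fails to separate the other two points. Reversing the path if
necessary, we may assume that $b$ and $d$ lie on the same side of the line
$ac$. Turn this line slightly about $a$, so that it contains no other point
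of $P$ and separates $c$ from $b$ and $d$. Let $S$ and $S'$ be the sets of
points of $P$ in its two closed half-planes, where
\[
a,c\in S,\qquad a,b,d\in S',\qquad S\cap S'=\{a\}.
\]
The unique path of $B$ from $a$ to $c$ passes through $b\notin S$, so $B[S]$
is disconnected. The unique path from $a$ to $d$ passes through
$c\notin S'$, so $B[S']$ is disconnected.

The point $a$ is a vertex of both $\conv S$ and $\conv S'$, so
Lemma~\ref{lem:fan} applies to both sets. The two resulting trees lie on
opposite sides of the line and share only $a$. Their union is a plane
spanning tree of diameter at most $4$ that avoids $B$, contrary to (5).
\end{proof}

\begin{proof}[Proof of {\rm(2)$\Rightarrow$(3)}]
Let $H$ be a graph without isolated vertices that avoids $B$. Each vertex
$v$ chooses a neighbour $v'$ in $H$ and marks the first edge of the path of
$B$ from $v$ to $v'$. There are $n$ vertices and only $n-1$ edges, so some
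edge $uv$ of $B$ is marked by both of its ends. Thus, in $B-uv$, the vertex
$v'$ is in the component of $u$, and $u'$ is in the component of $v$. Also
$v'\ne u$ and $u'\ne v$, because $uv\notin H$.

Hence $v',u,v,u'$ are distinct and lie in this order on a path of $B$. By
\eqref{star}, the edges $v'v$ and $uu'$ of $H$ cross, so $H$ is not plane.
\end{proof}

\section{The path-convex trees are the stars and combs}\label{sec:shape}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)}]
A star has no path on four vertices. So let $Q$ be a path on at least four
vertices in a comb, and let $e$ be an edge of $Q$. We claim that the other
vertices of $Q$ lie on one side of the line of $e$. If $e$ is the first or
last edge of $Q$, these vertices form a subpath, which misses the line by
(C3) and general position. Otherwise neither end of $e$ is a leaf, so $e$
belongs to the spine and is a hull edge.

Thus every edge of $Q$ is a side of the polygon $\conv Q$. So $Q$ runs along
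the boundary of this polygon, and any four of its vertices, taken in order,
form a convex quadrilateral.
\end{proof}

\begin{proof}[Proof of {\rm(2)$\Rightarrow$(1)}]
Suppose that $B$ is not a star. Call an edge of $B$ \emph{inner} if neither
of its ends is a leaf. The inner edges form a tree with at least one edge,
namely $B$ with its leaves deleted.

\emph{Every inner edge $bc$ is a hull edge.} Let $A$ and $D$ be the parts of
$P\setminus\{b,c\}$ that are connected in $B-bc$ to $b$ and to $c$,
respectively. Choose leaves $a\in A$ and $d\in D$ of $B$. By \eqref{star},
all of $D$ lies on the same side of the line $bc$ as $a$, and all of $A$ lies
on the same side as $d$. So $A\cup D$ lies on one side.

\emph{Conditions {\rm(C1)} and {\rm(C2)}.} The inner edges therefore form a
path $p_1\dots p_k$ along the hull, with $k\ge2$, and all other vertices are
leaves attached to this path. Let $p_0p_1$ be the other hull edge at $p_1$.
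As $p_1$ is not a leaf, some leaf $a$ is attached to it. If $p_0$ were not a
leaf attached to $p_1$, then $a,p_1,p_2,p_0$ would lie in this order on a
path. By \eqref{star}, $ap_2$ would cross the hull edge $p_1p_0$, which is
impossible. So $p_0$ is a leaf attached to $p_1$. Likewise, the other hull
edge at $p_k$ belongs to $B$ and leads to a leaf $p_{k+1}$. Every edge of $B$
has an end among $p_1,\dots,p_k$, so the hull edges in $B$ are exactly those
of the path $p_0p_1\dots p_{k+1}$. This gives (C1) and (C2).

\emph{Condition {\rm(C3)}.} The line of a hull edge crosses no edge, so it
suffices to consider an edge $ab$ with $a$ a leaf. Its line crosses no edge
at $b$. Any other edge of $B$ can be labelled $cd$ so that $a,b,c,d$ lie in
this order on a path. By \eqref{star}, $c$ and $d$ are on the same side of
the line $ab$.
\end{proof}

This proves that (1)--(5) are equivalent, and completes the proof of
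Theorem~\ref{thm:main}.

\section{Diameter three in convex position}\label{sec:convex}

Let $P$ be in convex position. Suppose that $B$ has at most $n-1$ edges and
meets every plane spanning tree of diameter at most $3$. To finish the proof
of Theorem~\ref{thm:all}, we must show that (1) holds.

Make one change in the construction of Lemma~\ref{lem:fan}: if a block
contains no $B$-neighbour of $a$, join all its points directly to $a$
instead. The result is still a plane tree that avoids $B$. If
$\deg_B a\le1$, then at most one block is left unchanged, even when the
blocks of $S$ and $S'$ are counted together. The spanning trees built in the
proof of (5)$\Rightarrow$(2) then have at most two non-leaves, and hence
diameter at most $3$.

Now repeat that proof. In its first step take $a$ with $\deg_B a\le1$. Such a
point exists because $B$ has fewer than $n$ edges, and it is a vertex of
$\conv P$. So $B$ is a spanning tree. In the second step the path never needs
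to be reversed: in convex position, if $ac$ and $bd$ do not cross, then $b$
and $d$ are on the same side of the line $ac$. So \eqref{star} holds whenever
$a$ is a leaf, and by symmetry whenever $d$ is a leaf. These are the only
instances of \eqref{star} used in the proof of (2)$\Rightarrow$(1), so (1)
holds. \qed

\paragraph{Sources of the ideas.}
Perles's argument in \cite[Theorem~3.2]{KPRU} is a one-wedge relative of
Lemma~\ref{lem:fan}. The special case of \eqref{star} in which $ab$ and $cd$
are both leaf edges is \cite[Corollary~3.6]{KPRU}, proved there with a
separating line and two stars. The new step is to pass the line through a
vertex and to use only that $B$ is disconnected on each side. This gives
\eqref{star} for all quadruples at once. The marking argument is the
familiar fixed-edge argument for maps on the vertices of a tree. It replaces
both the chord reduction and the sign change along the spine in
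\cite[Section~6]{KPRU}.

\end{document}
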